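\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmmain}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\begin{center}
{\Large\sc Counting $Q$-points with a measure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
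{\small {\bf Abstract.} We give a short, elementary proof of the theorem of Horvath and \"Ozalp \cite{HO} on the number of $Q$-points. A single construction, which builds $Q$-points out of sets of positive measure, covers its three principal cases. The same proof shows that the number of $Q$-points is either finite or $2^{\fc}$, which settles a question left open in \cite{HO}.}
\end{quote}

\section{Introduction}

The aim of this paper is to simplify the proof of a recent theorem of Horvath and \"Ozalp \cite{HO}. When we speak of the number of $Q$-points or of Ramsey ultrafilters, or say that there are infinitely many, we identify ultrafilters that are isomorphic via a permutation of $\omega$.

Miller \cite{Miller} proved that there may be no $Q$-points, and Halbeisen, Horvath and \"Ozalp \cite{HHO} showed that every finite number is possible. Building on the work of Banakh and Blass \cite{BB} on near coherence, Horvath and \"Ozalp then excluded all infinite values other than $2^{\fd}$ and $2^{\fc}$. To state their result, consider the assertion
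\begin{equation}\tag{$*$}
\text{some closed subset of $\omega^*$ of size $2^{\fc}$ consists of $Q$-points.}
\end{equation}

\begin{thmmain}[\cite{HO}]~
\begin{enumerate}
\item If $\fu>\fd$ and a $Q$-point exists, then $(*)$ holds.
\item If $\fu=\fd$ and there are infinitely many $Q$-points, then their number is $2^{\fd}$ or $(*)$ holds.
\item If $\fu<\fd$ and there are infinitely many $Q$-points, then $(*)$ holds.
\item If some $\omega^*$-discrete ultrafilter has character $>\fd$ and there are infinitely many $Q$-points, then $(*)$ holds.
\item The existence of infinitely many Ramsey ultrafilters implies $(*)$.
\end{enumerate}
\end{thmmain}

Items (1) and (5) have quick proofs, and for these we follow \cite{HO}. The work lies in (2)--(4). In \cite{HO}, item (2) uses test families for near coherence and a lemma of M.~E.~Rudin to keep the constructed ultrafilters non-isomorphic. Items (3) and (4) come from a different construction. For (3), it depends on the Banakh--Blass bounds for dominating numbers of filters, on the characterization of meager filters, and on the $\omega^*$-discreteness of the square of a $P$-point. We need none of these tools, and obtain all three items from one stronger statement.

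\begin{thmA}
Suppose that there are infinitely many $Q$-points. Then their number is $2^{\fc}$, and $(*)$ holds unless $\fu=\fd=\fc$.
\end{thmA}

In particular, the hypothesis of (4) matters only because it implies $\fd<\fc$, so we will not even need the definition of $\omega^*$-discreteness.

The idea is to average the given $Q$-points into a finitely additive measure that has $\fc$-many independent sets of measure $1/2$. A filter with a base of fewer than $\fc$ sets of positive measure can then always be split in two, whatever the value of $\fu$. One gluing lemma, applied twice, shows that selectors can be added to such filters for $\fd$ steps. Since we end up with $2^{\fc}$ ultrafilters, non-isomorphism follows by counting.

Several ingredients have earlier sources. The gluing lemma is a variant of Ketonen's diagonalization against fewer than $\fd$ functions \cite{Ketonen}, and its first application resembles Rosenthal's disjointification lemma \cite{Rosenthal}. Measures with large selectors were studied in \cite{AMPS} and \cite{BMMS}. Limits of averages of $Q$-points are used in \cite[\S4.1]{HO}, following \cite{BMMS}, to pass from a $Q$-filter to a measure; here we pass from a measure to a $Q$-filter. A binary tree of filters of height $\fd$, in the style of \v{C}ech and Posp\'i\v{s}il, also appears in \cite[\S5]{HO}.

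\section{Preliminaries}

All filters are proper filters on $\omega$ and contain the cofinite sets. For a filter $\cF$, let $\chi(\cF)$ be its \emph{character}, the least size of a base, and let $[\cF]$ be the set of ultrafilters containing $\cF$. This is a closed subset of the space $\omega^*$ of non-principal ultrafilters. As usual, $\fu$ is the least character of an ultrafilter, and $\fd$ is the least size of a family of functions that eventually dominates every member of ${}^\omega\omega$. We write $f(\cU)=\{A: f^{-1}[A]\in\cU\}$.

The proof takes only the following textbook facts for granted. For the first, see \cite[Theorem 3.6.14]{Engelking}.

\begin{fact}\label{fact}~
\begin{enumerate}[label=(\roman*)]
\item Infinite closed subsets of $\omega^*$ have size $2^{\fc}$.
\item From any infinite set of ultrafilters one can choose $\cU_n$, $n\in\omega$, for which there are pairwise disjoint sets $X_n\in\cU_n$.
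\item If $f$ is one-to-one on a member of an ultrafilter $\cU$, then $f(\cU)$ is isomorphic to $\cU$.
\end{enumerate}
\end{fact}

\begin{defn}
A \emph{partition} is a partition of $\omega$ into finite intervals. A \emph{selector} for a partition $I$ is a set with at most one point in each interval of $I$. A filter containing a selector for every partition is a \emph{$Q$-filter}, and an ultrafilter with this property is a \emph{$Q$-point}. A $Q$-point is \emph{Ramsey} if for any countably many of its members, it has a member almost contained in each of them.
\end{defn}

We call a set \emph{$I$-saturated} if it is a union of intervals of $I$, and write $I[A]$ for the least $I$-saturated set containing $A$. Let $f_I$ be the function sending the $n$-th interval of $I$ to $n$.

\begin{lem}\label{lem:basic}
Let $I$ be a partition.
\begin{enumerate}[label=(\roman*)]
\item Every $Q$-point $\cU$ is isomorphic to $f_I(\cU)$ and satisfies $\chi(\cU)\geq\fd$.
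\item Finitely many pairwise non-isomorphic $Q$-points contain pairwise disjoint $I$-saturated sets, and they have a selector for $I$ in common.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $f_I$ is one-to-one on a selector, so Fact \ref{fact}(iii) applies. If $B$ is an infinite selector for the partition with endpoints $0=a_0<a_1<\cdots$, then the increasing enumeration of $B$ dominates $n\mapsto a_n$. So the enumerations of the members of a base of $\cU$ form a dominating family.

(ii) By (i), the images of these $Q$-points under $f_I$ are distinct, so they contain pairwise disjoint sets. Take the preimages of these sets. Inside each preimage choose a selector from the corresponding $Q$-point. The union of these selectors is a common selector.
\end{proof}

The next lemma is a version of the test families of \cite{BB} and \cite{HO}.

\begin{lem}\label{lem:test}
There are partitions $I_\alpha$, $\alpha<\fd$, such that any filter containing a selector for each $I_\alpha$ is a $Q$-filter.
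\end{lem}

\begin{proof}
Fix a dominating family of $\fd$-many strictly increasing functions $g$ with $g(0)>0$. For each $g$, consider the iterates $a_m=g^m(0)$ and form two partitions, one cutting $\omega$ at the $a_m$ with $m$ even, the other at those with $m$ odd. Given a partition $J$, choose $g$ such that, for all large $x$, the interval of $J$ containing $x$ ends before $g(x)$. Any two large points of one interval of $J$ then lie together in some $[a_m,a_{m+2})$. Thus a set that is a selector for both partitions associated with $g$ is, after a finite deletion, a selector for $J$.
\end{proof}

We fix these partitions $I_\alpha$ for the rest of the paper.

\section{Selectors, measures and positive $Q$-points}\label{sec:measure}

In this section we construct the measure and the $Q$-points. Both constructions rest on the following way of gluing selectors.

\begin{lem}\label{lem:glue}
Let $T_0\subseteq T_1\subseteq\cdots$ be $I$-saturated sets, let $S_j\subseteq T_j$ be selectors for $I$, and let $\cD\subseteq{}^\omega\omega$ have size $<\fd$. There is a selector $S$ for $I$ such that for every $g\in\cD$,
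\[S_j\setminus T_i\subseteq S\quad\text{for some $i$ and some $j\geq g(i)$.}\]
\end{lem}

\begin{proof}
By enlarging the members of $\cD$, we may take them to be nondecreasing. The functions $m\mapsto g^m(0)$, $g\in\cD$, do not form a dominating family. So there are $0=j_0<j_1<\cdots$ such that each $g\in\cD$ satisfies $j_m>g^m(0)$ for some $m$. The least such $m$ is positive, and $g(j_{m-1})\leq g^m(0)<j_m$. Hence
\[S=\bigcup_{m\geq1}\bigl(S_{j_m}\setminus T_{j_{m-1}}\bigr)\]
has the displayed property. It is a selector because its pieces lie in the pairwise disjoint $I$-saturated sets $T_{j_m}\setminus T_{j_{m-1}}$.
\end{proof}

\emph{For the rest of this section, assume that there are infinitely many $Q$-points.} By Fact \ref{fact}(ii), choose pairwise non-isomorphic $Q$-points $\cU_{k,s}$ and pairwise disjoint sets $X_{k,s}\in\cU_{k,s}$, indexed by the countably many pairs $(k,s)$ with $k\in\omega$ and $s\subseteq{}^k2$. For $A\subseteq\omega$ and $\cV\in\omega^*$, put
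\[\mu_k(A)=\frac{|\{s\subseteq{}^k2: A\in\cU_{k,s}\}|}{2^{2^k}},\qquad \mu_{\cV}(A)=\lim_{k\to\cV}\mu_k(A).\]
These are finitely additive probability measures that vanish on finite sets.

The indexing is taken from Hausdorff's independent family \cite{Hausdorff}. For $r\in{}^\omega2$, let
\[E_r=\bigcup\{X_{k,s}: r{\restriction}k\in s\}.\]
Suppose that $r_1,\dots,r_l$ are distinct. Then so are their restrictions to any large $k$, and these belong to a uniformly random $s\subseteq{}^k2$ independently, each with probability $1/2$. Consequently, for every $\cV$,
\begin{equation}\label{eq:cells}\tag{$\dagger$}
E_{r_1},\dots,E_{r_l}\text{ cut $\omega$ into $2^l$ cells, each of $\mu_{\cV}$-measure $2^{-l}$.}
\end{equation}

We first choose $\cV$ so that there are selectors of almost full measure.

\begin{lem}\label{lem:measure}
There is $\cV\in\omega^*$ such that for all $\alpha<\fd$ and $l\in\omega$, some selector $S$ for $I_\alpha$ has $\mu_{\cV}(S)\geq1-2^{-l}$.
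\end{lem}

\begin{proof}
Let $\cG$ be a filter with a base $\cB$ of size $<\fd$, let $I$ be a partition and let $\varepsilon>0$. It is enough to find a selector $S$ for $I$ such that the set $\{k:\mu_k(S)>1-\varepsilon\}$ meets every $G\in\cB$. Indeed, starting from the cofinite filter, we can then adjoin one such set for each pair $(I_\alpha,2^{-l})$ in a recursion of length $\fd$, and extend the result to an ultrafilter $\cV$.

Pick any $\cW\in[\cG]$ and let
\[a_k=\inf\{\mu_{\cW}(C): C\text{ is $I$-saturated and }\mu_k(C)=1\}.\]
By Lemma \ref{lem:basic}(ii), any finitely many of the $\mu_k$ concentrate on pairwise disjoint $I$-saturated sets, so $\sum_k a_k\leq1$. Choose $I$-saturated sets $C_k$ with $\mu_k(C_k)=1$ and $\mu_{\cW}(C_k)\leq a_k+2^{-k}$, and then $k_0$ with $\sum_{k\geq k_0}\mu_{\cW}(C_k)<\varepsilon$. Put $T_j=\bigcup_{k_0\leq k\leq j}C_k$. Again by Lemma \ref{lem:basic}(ii), there is a selector $S_j\subseteq T_j$ with $\mu_k(S_j)=1$ whenever $k_0\leq k\leq j$.

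Let $G\in\cB$ and $i\in\omega$. Since $\mu_{\cW}(T_i)<\varepsilon$ and $G\in\cW$, there is $k\in G$ with $k\geq k_0$ and $\mu_k(T_i)<\varepsilon$. Call it $g_G(i)$. For this $k$ and all $j\geq g_G(i)$ we have $\mu_k(S_j\setminus T_i)>1-\varepsilon$. Lemma \ref{lem:glue}, applied to the functions $g_G$, gives the desired $S$.
\end{proof}

Fix such a $\cV$ and write $\mu=\mu_{\cV}$. Call a filter \emph{positive} if all its members have positive $\mu$-measure. An ultrafilter is positive exactly when it contains all sets of measure one. Adjoining these sets to a positive filter keeps it positive, so every positive filter extends to a positive ultrafilter.

\begin{lem}\label{lem:step}
Let $\cG$ be a positive filter.
\begin{enumerate}[label=(\roman*)]
\item If $\chi(\cG)<\fc$, then for some $E$, both $\cG\cup\{E\}$ and $\cG\cup\{\omega\setminus E\}$ generate positive filters.
\item If $\chi(\cG)<\fd$ and $\alpha<\fd$, then for some selector $S$ for $I_\alpha$, the family $\cG\cup\{S\}$ generates a positive filter.
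\end{enumerate}
\end{lem}

\begin{proof}
Let $\cB$ be a base of $\cG$ of size $\chi(\cG)$.

(i) Say that $G\in\cB$ \emph{excludes} $r$ if $G\cap E_r$ or $G\setminus E_r$ is null. If $G$ excludes $l$ different reals, then up to a null set it lies in one cell of \eqref{eq:cells}, so $\mu(G)\leq2^{-l}$. Thus each $G$ excludes only finitely many reals. Take $E=E_r$ for an $r$ that no $G\in\cB$ excludes.

(ii) Write $I=I_\alpha$ and extend $\cG$ to a positive ultrafilter $\cU$. For each $j$, take a selector for $I$ of measure at least $1-2^{-j}$, and use \eqref{eq:cells} to cut it into finitely many pieces of measure at most $2^{-j}$. Disjoint pieces $P$ of a selector have disjoint saturations $I[P]$, so at most one of these saturations is in $\cU$. Discard that piece, if there is one. What remains is a selector $S_j$ with
\[\mu(S_j)\geq1-2^{1-j}\qquad\text{and}\qquad I[S_j]\notin\cU.\]

Put $T_j=I[S_0]\cup\dots\cup I[S_j]$. For $G\in\cB$ and $i\in\omega$, the set $G\setminus T_i$ belongs to $\cU$ and so has positive measure. Since $\mu(S_j)\to1$, there is $g_G(i)$ such that $\mu(G\cap(S_j\setminus T_i))>0$ for all $j\geq g_G(i)$. Lemma \ref{lem:glue} gives a selector $S$ with $\mu(G\cap S)>0$ for all $G\in\cB$.
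\end{proof}

\begin{thm}\label{thm:tree}
Every positive filter $\cG$ with $\chi(\cG)<\fd$, in particular the cofinite filter, extends to at least $2^{\fd}$ distinct positive $Q$-points.
\end{thm}

\begin{proof}
Define positive filters $\cG_\eta$ for $\eta\in{}^{\leq\fd}2$, starting with $\cG_\varnothing=\cG$ and taking unions at limits. If $\eta$ has length $\alpha<\fd$, then by induction $\chi(\cG_\eta)\leq\chi(\cG)+|\alpha|+\aleph_0<\fd$. Adjoin a selector for $I_\alpha$ by Lemma \ref{lem:step}(ii), and split the result into $\cG_{\eta^\frown0}$ and $\cG_{\eta^\frown1}$ by Lemma \ref{lem:step}(i). For $\eta$ of length $\fd$, extend $\cG_\eta$ to a positive ultrafilter. These ultrafilters are distinct, and they are $Q$-points by Lemma \ref{lem:test}.
\end{proof}

\section{Infinite closed sets of $Q$-points}

By Fact \ref{fact}(i), to prove $(*)$ it suffices to find a $Q$-filter $\cF$ with $[\cF]$ infinite. We start with the second half of Theorem A. When $\fu<\fd$, we use an ultrafilter of small character to reduce the number of partitions to be handled, an idea that comes from \cite{BB} and \cite{HO}.

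\begin{thm}\label{thm:closed}
If there are infinitely many $Q$-points and $\min\{\fu,\fd\}<\fc$, then $[\cF]$ is infinite for some $Q$-filter $\cF$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:tree}, fix a positive $Q$-point $\cU$. We will choose a filter $\cG\subseteq\cU$ with $\chi(\cG)<\fc$, and let $\cF$ be generated by $\cG$ and the sets of measure one. Whichever $\cG$ we choose, $[\cF]$ is infinite: for each $l$, repeated use of Lemma \ref{lem:step}(i) gives $2^l$ pairwise incompatible positive extensions of $\cG$, and each extends to a positive ultrafilter, which lies in $[\cF]$. So we only have to make $\cF$ a $Q$-filter.

If $\fd<\fc$, generate $\cG$ by one selector from $\cU$ for each $I_\alpha$, and apply Lemma \ref{lem:test}.

Otherwise $\fu<\fd$. Let $\cB$ be a base of size $\fu$ for an ultrafilter $\cW$. For $B\in\cB$, choose a selector $S_B\in\cU$ for the partition whose intervals begin at the points of $B\cup\{0\}$, and generate $\cG$ by the sets $S_B$. Let $J$ be any partition. An interval that misses $B$ contains at most one point of $S_B$, so $S_B\setminus J[B]$ is a selector for $J$. It belongs to $\cF$ if $J[B]$ is null.

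Suppose that no $J[B]$, $B\in\cB$, is null. Then these sets generate a positive filter of character at most $\fu<\fd$, which extends to a $Q$-point $\cU'$ by Theorem \ref{thm:tree}. Now $f_J(\cU')$ contains all the sets $f_J[B]$, which form a base of the ultrafilter $f_J(\cW)$. Hence $f_J(\cU')=f_J(\cW)$ has character $<\fd$, contrary to Lemma \ref{lem:basic}(i).
\end{proof}

This proves item (3) of the Main Theorem, since $\fu<\fd$ implies $\fu<\fc$. It also proves item (4), since an ultrafilter of character $>\fd$ exists only if $\fd<\fc$.

The next two propositions give items (1) and (5), essentially by the arguments of \cite{HO}. As reported there, the first was found independently by Mill\'an. For the second, see also \cite{BMMS}.

\begin{prop}
If $\fu>\fd$ and there is a $Q$-point $\cU$, then $[\cF]$ is infinite for some $Q$-filter $\cF$.
\end{prop}

\begin{proof}
Generate a $Q$-filter $\cF$ by one selector from $\cU$ for each $I_\alpha$. If $[\cF]$ were finite, some $A\in\cU$ would belong to no other member of $[\cF]$. Then $\cF\cup\{A\}$ would generate $\cU$, giving $\fu\leq\fd$.
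\end{proof}

\begin{prop}
If $\cR_n$, $n\in\omega$, are pairwise non-isomorphic Ramsey ultrafilters, then $\cF=\bigcap_n\cR_n$ is a $Q$-filter, and $[\cF]$ is infinite.
\end{prop}

\begin{proof}
Clearly $[\cF]$ contains every $\cR_n$. Let $I$ be a partition. For $m\neq n$, Lemma \ref{lem:basic}(ii) gives an $I$-saturated set $C_{n,m}\in\cR_n\setminus\cR_m$. Choose a selector $S_n\in\cR_n$ almost contained in $C_{n,m}$ for all $m\neq n$. Then $I[S_n]$ is also almost contained in $C_{n,m}$, so $I[S_n]\notin\cR_m$. Therefore $\bigcup_n\bigl(S_n\setminus\bigcup_{m<n}I[S_m]\bigr)$ is a selector for $I$ that belongs to every $\cR_n$.
\end{proof}

\section{The number of $Q$-points}

We finish the proofs of Theorem A and of item (2) together. Suppose that there are infinitely many $Q$-points. If $\fd<\fc$, then $(*)$ holds by Theorem \ref{thm:closed}. If $\fd=\fc$, then Theorem \ref{thm:tree} gives $2^{\fc}$ distinct $Q$-points. In both cases the set of $Q$-points has size $2^{\fc}$. An isomorphism class has at most $\fc$ members, so there are exactly $2^{\fc}$ classes. Together with Theorem \ref{thm:closed}, this is Theorem A.

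In the first case $(*)$ holds, and in the second the number of $Q$-points is $2^{\fc}=2^{\fd}$. This gives item (2) and completes the proof of the Main Theorem.\qed

\section{Closing Remarks and Questions}

Horvath and \"Ozalp ask in \cite[Question 6.1]{HO} whether the number of $Q$-points can be $2^{\fd}$ while $2^{\fd}<2^{\fc}$. By Theorem A, it cannot. For closed sets, one case remains undecided by our argument.

\begin{question}
Assume $\fu=\fd=\fc$. Does the existence of infinitely many $Q$-points imply $(*)$?
\end{question}

In this case the $\fd$-many selectors used in Theorem \ref{thm:closed} may generate a filter of character $\fc$, to which Lemma \ref{lem:step}(i) does not apply.

\end{document}
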